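\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{problem}{Problem}
\newcommand{\bx}[1]{\langle #1\rangle}

\title{\textsc{Gluing and cutting in dimension six without a computer}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a finite alphabet with a fixed point free involution $s\mapsto s'$. A cube tiling code is a set of $2^d$ words in $S^d$, any two of which have complementary letters at some position. Two of its words form a twin pair if they differ at one position only. Such a pair can be glued and then cut again along another pair of complementary letters. Kisielewicz proved that these operations connect any two cube tiling codes in $S^6$. His proof relies on an extensive computation and on Perron's theorem on Keller's conjecture. We give a short, self-contained proof which needs neither. The existence of a twin pair in every cube tiling code of dimension at most six comes out as a consequence.
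\end{abstract}

\section{Introduction}

Let $S$ be a finite set of \emph{letters}, in which every letter $s$ has a \emph{complement} $s'\neq s$ with $s''=s$. Elements $v=v_1\ldots v_d$ of $S^d$ are \emph{words}, and we write $[d]=\{1,\ldots,d\}$. Words $v,w$ are \emph{dichotomous} if $w_j=v_j'$ for some $j\in[d]$. If they also agree at all other positions, they are a \emph{twin pair in direction $j$}. A set of pairwise dichotomous words is a \emph{polybox code}, or briefly a \emph{code}. A code in $S^d$ with $2^d$ words is a \emph{cube tiling code}. Such codes describe the $2$-periodic tilings of $\mathbb R^d$ by unit cubes, and a twin pair corresponds to two cubes with a common facet.

Suppose that a code contains a twin pair in direction $j$. We \emph{glue} the pair by erasing its $j$th letters, and we \emph{cut} the result by inserting any two complementary letters $s,s'$ in their place. We call these two steps together a \emph{flip}, and we say that the flip \emph{removes} the two old words. A word dichotomous to both members of the pair must be dichotomous to them at a position other than $j$, so a flip produces a code again. Two codes are \emph{strongly equivalent} if a sequence of flips leads from one to the other.

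\begin{example}
Let $0$, $1=0'$, $b$, $b'$ be four different letters. In any code containing $000$, $111$, $b01$ and $b'01$ we can make the flips
\begin{equation}\label{three}
\{b01,b'01\}\to\{001,101\},\quad
\{000,001\}\to\{00b,00b'\},\quad
\{101,111\}\to\{1b1,1b'1\}.
\end{equation}
For instance, they turn the cube tiling code $\{000,111,b01,b'01,1b0,1b'0,01b,01b'\}$ into
$$\{00b,00b',01b,01b',1b1,1b'1,1b0,1b'0\},$$
and four further flips give $\{0,1\}\times\{b,b'\}^2$. The first flip in (\ref{three}) gives up a letter $b$ in order to gain two. This maneuver will be used twice below.
\end{example}

Dutour Sikiri\'c, Itoh and Poyarkov \cite{DIP} asked in which dimensions all cube tiling codes over four letters are strongly equivalent, and checked by computer that this holds for $d\le4$. Mathew, \"Osterg{\aa}rd and Popa \cite{MOP} settled $d=5$ by an enumeration. Kisielewicz extended these results to arbitrary alphabets \cite{Kii}, and then proved the following theorem \cite{Kgl}.

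\begin{theorem}\label{main}
For every alphabet $S$, any two cube tiling codes in $S^6$ are strongly equivalent.
\end{theorem}

The proof in \cite{Kgl} rests on a partial classification of pairs of equivalent five-dimensional codes with at most $15$ words. That classification involves millions of covers and about three days of computing. The purpose of this paper is to prove Theorem~\ref{main} by hand, with no classification of this kind.

We base the proof on a statement about a single word. For $p\in S^d$ let
$$U(p)=\{p_1,p_1'\}\times\cdots\times\{p_d,p_d'\}.$$

\begin{theorem}\label{flat}
Let $V\subset S^6$ be a cube tiling code, and let $p\in S^6$. Suppose that there are two positions at which $p$ agrees with every word of $V$ that is not dichotomous to $p$. Then $V$ is strongly equivalent to a code containing $p$ and all words of $V\cap U(p)$.
\end{theorem}

Theorem~\ref{main} is deduced by growing a subcube of $U(p)$ inside the code. Theorem~\ref{flat} shows that one new word next to the subcube is enough to double it, and an averaging argument shows that such a word can always be obtained.

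The problem is tied to Keller's conjecture \cite{Ke}, which for codes says that every cube tiling code contains a twin pair. The conjecture holds for $d\le6$ by Perron \cite{P} and for $d=7$ by \cite{BHM}. It fails for $d\ge8$ \cite{LS,M}, and a code without twin pairs admits no flip. Perron's theorem is an ingredient of the proof in \cite{Kgl}; here its version for codes is a corollary.

Several of our tools are known, and we include their short proofs. The realization of codes in Section~2 and Lemma~\ref{parity} are due to Kisielewicz and Przes{\l}awski \cite[Section 10]{KP}. Flipping towards a word is taken from \cite{Kgl}. The small codes in Lemma~\ref{five} are familiar from \cite{DIP,Kap}. Splitting six positions into two triples, as in Lemma~\ref{split}, has a precedent in the work of {\L}ysakowska and Przes{\l}awski \cite{LP}, which follows Perron's method. The pointwise observation behind Lemma~\ref{two} also occurs in \cite{LP}, and in the study of L-graphs of unique sink orientations \cite{GGL}. What we add is Theorem~\ref{flat}, the averaging, and their use to grow a subcube.

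\section{Basic notions on covers}

Two letters $s,t$ are \emph{independent} if $t\notin\{s,s'\}$. Let $ES$ be the family of all subsets of $S$ that contain exactly one letter from each complementary pair. Elements $\omega$ of $(ES)^d$ are called \emph{points}. The \emph{box} of a word $v$ is
$$\bx v=\{\omega\in(ES)^d\colon v_j\in\omega_j\text{ for every }j\in[d]\}.$$
Two boxes intersect if and only if their words are not dichotomous; we then say that the words \emph{meet}. Every box contains the fraction $2^{-d}$ of all points. Hence a code is a cube tiling code if and only if its boxes partition $(ES)^d$.

A code $V$ \emph{covers} a word $p$ if its boxes cover $\bx p$. We write $V(p)$ for the set of words of $V$ that meet $p$, and we call it a \emph{minimal cover} of $p$. When $p$ is understood and $w$ meets $p$, put
$$D(w)=\{j\colon w_j\ne p_j\}\quad\text{and}\quad h(w)=|D(w)|.$$
For $j\in D(w)$ the letters $w_j$ and $p_j$ are independent. So $w$ covers the fraction $2^{-h(w)}$ of $\bx p$, and
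\begin{equation}\label{sum}
\sum_{w\in V(p)}2^{-h(w)}=1.
\end{equation}
The set $\bx w\cap\bx p$ determines $w$: a letter $s\ne p_j$ lies in $\omega_j$ for all points $\omega$ of this set if and only if $s=w_j$.

The minimal cover $V(p)$ is \emph{flat at $j$} if all its words have the letter $p_j$ at position $j$. Let $v^i$ be the word $v$ with its $i$th letter complemented. A word that meets $v^i$ can be dichotomous to $v$ only at position $i$. Therefore, for a cube tiling code $V$,
\begin{equation}\label{neighbor}
v\in V\quad\Longrightarrow\quad V(v^i)\text{ is flat at }i.
\end{equation}

\subsection{Isomorphisms and faces}

All our notions are preserved by \emph{isomorphisms}. These permute the positions and rename the letters at each position separately, respecting complements. We shall use them to write a given word as $b\ldots b$. The symbols $0$ and $1=0'$ always denote letters independent of $b$.

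Let $v$ be a word and $K$ a set of $k$ positions. The $2^k$ words obtained from $v$ by complementing letters at positions in $K$ form a \emph{$k$-face}. For $j\in K$ the face splits into twin pairs in direction $j$. Flipping all of them replaces $v_j,v_j'$ by any prescribed pair $s,s'$. Thus flips inside the face turn it into a face in which $v$ has arbitrary prescribed letters at the positions in $K$. We call this \emph{recutting} the face. In particular, any two $d$-faces in $S^d$ are strongly equivalent. (These are the \emph{simple} cube tiling codes of \cite{Kgl}.)

\subsection{Distribution of letters and passing towards a word}

Let $V$ cover $p$. Denote by $\mu_j(p)$ the fraction of $\bx p$ covered by the words $w\in V(p)$ with $w_j\neq p_j$, and put
$$H(p)=\sum_{j}\mu_j(p)=\sum_{w\in V(p)}h(w)\,2^{-h(w)}.$$
Thus $V(p)$ is flat at $j$ exactly when $\mu_j(p)=0$. We record two simple properties.

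\begin{itemize}
\item[(A)] If $w\in V(p)$ and $D(w)=\{j\}$, then $\mu_j(p)=1$.
\item[(B)] Let $s$ be independent of $p_j$. After position $j$ is deleted from all words, the words of $V(p)$ that had $s$ there and those that had $s'$ there cover the same part of the box of $p$.
\end{itemize}

For (A), every other word of $V(p)$ is dichotomous to $w$, and so has $w_j'$ at position $j$. For (B), take $\omega\in\bx w\cap\bx p$, where $w\in V(p)$ and $w_j=s$, and replace $s$ by $s'$ in $\omega_j$. The new point is still in $\bx p$. The word covering it is dichotomous to $w$, which is possible only at position $j$, so it has $s'$ there.

Suppose that $V(p)$ contains a twin pair in direction $j$. Its $j$th letters are independent of $p_j$. Changing them to $p_j,p_j'$ is a \emph{flip towards $p$}. Exactly one of the two new words meets $p$. So this flip decreases both $|V(p)|$ and $H(p)$, and it preserves flatness at every position. By repeating it we can make $V(p)$ twin pair free, removing only words that meet $p$ and do not belong to $U(p)$.

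\section{Preliminary results}

We begin with a parity property of covers.

\begin{lemma}\label{parity}
Let $C\ne\{p\}$ be a twin pair free minimal cover of $p$, and let $u\in C$ be such that $D(u)$ is maximal under inclusion. Then $C$ contains a word obtained from $u$ by complementing an odd number, at least three, of the letters at positions in $D(u)$.
\end{lemma}

\begin{proof}
For a point $\omega$ let $\chi(\omega)=(-1)^n$, where $n$ is the number of $j\in D(u)$ with $u_j'\in\omega_j$. For $j\in D(u)$, exchanging $u_j$ and $u_j'$ in $\omega_j$ changes the sign of $\chi$. Since $D(u)\neq\emptyset$, the sum of $\chi$ over $\bx p$ is zero. For the same reason, its sum over $\bx w\cap\bx p$ is zero whenever $w\in C$ and $w_j\notin\{u_j,u_j'\}$ for some $j\in D(u)$.

Every remaining $w\in C$ has $D(w)=D(u)$ by maximality. It therefore arises from $u$ by complementing some number $n$ of letters, and $\chi=(-1)^n$ on $\bx w$. As $\chi=1$ on $\bx u$, an odd $n$ must occur. The value $n=1$ would give a twin pair.
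\end{proof}

In particular, the only twin pair free minimal cover of a word $p\in S^2$ is $\{p\}$.

\subsection{Covers in dimension three}

The words $001,011,010,110,100,101$ are the \emph{vertices} of a hexagon whose \emph{edges} are
$$0{*}1,\quad 01{*},\quad {*}10,\quad 1{*}0,\quad 10{*},\quad {*}01.$$
For an edge $e$ and a letter $s$, let $e(s)$ be the word obtained by putting $s$ in place of the star. If $s\notin\{0,1\}$, we call $e(s)$ an \emph{edge word}. Each vertex forms a twin pair with $000$ or with $111$.

\begin{lemma}\label{hex}
Let $x\in S^3$ be dichotomous to $000$ and to $111$. Then $x$ is a vertex or an edge word. If, moreover, $x$ is dichotomous to an edge word $e(s)$ and meets $e(s')$, then $x=e(s')$.
\end{lemma}

\begin{proof}
The word $x$ contains both a $0$ and a $1$, which gives the first claim. For the second, let $e={*}01$. Then $x_1=s'$, so $\{x_2,x_3\}=\{0,1\}$. Since $x$ meets $s'01$, we get $x=s'01$.
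\end{proof}

Put
$$B=\{000,\,111,\,b01,\,1b0,\,01b\},\qquad q_1=b'01,\quad q_2=1b'0,\quad q_3=01b'.$$
Together these eight words form the cube tiling code of Example~1. A cyclic shift of the positions preserves $B$ and permutes the words $q_n$.

\begin{lemma}\label{five}
\leavevmode
\begin{enumerate}
\item[(a)] Up to an isomorphism fixing $bbb$, the only twin pair free minimal covers of $bbb$ are $\{bbb\}$ and $B$.
\item[(b)] The only words dichotomous to all words of $B$ are $q_1,q_2,q_3$.
\item[(c)] No word is dichotomous to all of $bbb,q_1,q_2,q_3$.
\item[(d)] For each $l\in[3]$, the code $B$ covers three quarters of the box of $(bbb)^l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $C\neq\{bbb\}$ be such a cover. By Lemma~\ref{parity} we may assume that $000,111\in C$. Then $C$ contains no vertex, so its other words are edge words. Suppose that $e(s)\in C$ with $s\neq b$. Then $e(s')$ meets $bbb$, and hence meets a word of $C$. By Lemma~\ref{hex} that word is $e(s')$, which gives a twin pair. So the other words have the form $e(b)$, and by (\ref{sum}) there are three of them. They are pairwise dichotomous, so their edges have no common vertex. The hexagon has two perfect matchings, and interchanging $0$ and $1$ carries one to the other.

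(b) After a cyclic shift, such a word is $s01$ or $s10$ for some letter $s$. The word $s01$ is dichotomous to $b01$ only for $s=b'$. The word $s10$ is dichotomous to $1b0$ only for $s=0$, and to $01b$ only for $s=1$.

(c) After a cyclic shift, a word dichotomous to $bbb$ is $b'st$. To be dichotomous to $q_1,q_2,q_3$ it must satisfy the three conditions
$$(s=1\text{ or }t=0),\qquad (s=b\text{ or }t=1),\qquad (s=0\text{ or }t=b).$$
But each of $s,t$ can fulfill at most one of them.

(d) Among $q_1,q_2,q_3$ only $q_l$ meets $(bbb)^l$, and it covers one quarter of its box.
\end{proof}

From now on, a word of $S^6$ is often written as $xy$ with $x,y\in S^3$.

\begin{lemma}\label{split}
Let $V\subset S^6$ be a cube tiling code, and let $c,r\in S^3$. Suppose that $c^lr\in V$ for some $l\in[3]$, and that every word of $V(cr)$ begins with $c$. Then a sequence of flips leads from $V$ to a code containing $cr$. It can be chosen so that every removed word $xy$ either has $x=c$, or has $y_j$ independent of $r_j$ for at least two $j\in[3]$.
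\end{lemma}

\begin{proof}
Assume that $r=bbb$. We keep the name $V$ for the current code. Flip towards $cr$ as long as possible. By Lemma~\ref{five}(a), either $cr\in V$ and we are done, or we may assume that $V(cr)=\{cy\colon y\in B\}$.

Let $xy\in V(cq_n)$. As $x$ meets $c$, the word $y$ is dichotomous to all words of $B$. It also meets $q_n$, so $y=q_n$ by Lemma~\ref{five}(b). For $n=1,2,3$, flip towards $cq_n$ as long as possible. This involves only words ending with $q_n$. Afterwards $V(cq_n)=\{xq_n\colon x\in B_n\}$, where $B_n$ is either $\{c\}$ or an isomorphic copy of $B$ covering $c$.

Suppose that no $B_n$ is $\{c\}$. By Lemma~\ref{five}(d), each $B_n$ misses only a quarter of $\bx{c^l}$. Hence some point $\xi\in\bx{c^l}$ is covered by all three. The boxes of the words $y$ for which there is $xy\in V$ with $\xi\in\bx x$ partition $(ES)^3$. So these words form a cube tiling code in $S^3$. This code contains $q_1,q_2,q_3$, and it contains $bbb$ because $c^lr\in V$. That contradicts Lemma~\ref{five}(c).

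Thus some $cq_n$ is in $V$, say $cq_1=c\,b'01$. Make the flips (\ref{three}) at the last three positions. Now $V(cr)$ consists of the words $cy$ with $y\in\{00b,01b,1b1,1b0\}$. Three flips towards $cr$ produce $c\,0bb$, then $c\,1bb$, and finally $c\,bbb$. Every removed word began with $c$ or ended with some $q_n$.
\end{proof}

\subsection{Two estimates for the distribution of letters}

\begin{lemma}\label{two}
If $V$ is a cube tiling code, $v\in V$ and $i\neq j$, then $\mu_j(v^i)+\mu_i(v^j)\le1$.
\end{lemma}

\begin{proof}
Let $\omega\in\bx v$. Form $\omega^i$ by replacing $v_i$ with $v_i'$ in $\omega_i$, form $\omega^j$ in the same way, and form $\omega^{ij}$ by making both changes. Let $u,w\in V$ be the words whose boxes contain $\omega^i$ and $\omega^j$, respectively. By (\ref{neighbor}), $u_i=v_i'$.

Suppose that both $u_j\neq v_j$ and $w_i\ne v_i$. Then $u_j$ is independent of $v_j$, and $w_i$ is independent of $v_i$. So $\bx u$ and $\bx w$ both contain $\omega^{ij}$, and $u=w$. This is impossible, since $u_i=v_i'\neq w_i$. Hence at most one of the two events occurs. Averaging over $\omega\in\bx v$ gives the inequality.
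\end{proof}

\begin{lemma}\label{large}
Let $C$ be a twin pair free minimal cover of $p\in S^5$ such that $0<\mu_j(p)<1$ for every $j\in[5]$. Then $H(p)>5/2$.
\end{lemma}

\begin{proof}
Assume that $p=bbbbb$ and $H(p)\le5/2$. By the hypothesis and (A), every word of $C$ has $h\ge2$. Let $N$ be the number of words with $h=2$. By (\ref{sum}),
$$H(p)\ge 2\cdot\frac N4+3\Bigl(1-\frac N4\Bigr)=3-\frac N4,$$
with equality only if all other words have $h=3$. So either $N\ge3$, or $N=2$ and all other words have $h=3$.

Take two words $u,w$ with $h=2$. We may assume that $u_1=0$ and $w_1=1$. Since $\mu_1(p)<1$, some word of $C$ begins with $b$. It is dichotomous to $u$ at the other position of $D(u)$, and to $w$ at the other position of $D(w)$. If these positions coincided, $u$ and $w$ would be a twin pair. Hence we may assume that $u=00bbb$ and $w=1b1bb$. Every other word of $C$ is dichotomous to both, so it begins with
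\begin{equation}\label{forms}
01s,\qquad s10\qquad\text{or}\qquad 1s0
\end{equation}
for some letter $s$.

Let $N\geq3$. The words $01bbb$ and $1b0bb$ would form twin pairs with $u$ and $w$, so the third word with $h=2$ is $b10bb$. By (\ref{forms}), all remaining words then begin with $011$ or $100$. The words beginning with $011$ are the only ones that meet $011bb$. Their last two letters therefore form a twin pair free minimal cover of $bb$, which is $\{bb\}$ by Lemma~\ref{parity}. The same holds for $100$. Hence $\mu_4(p)=0$, a contradiction.

Let $N=2$, and take $z\in C$ with $z_4\ne b$. By (\ref{forms}), $h(z)=3$ and $z$ begins with $01b$, $b10$ or $1b0$. The set $D(z)$ is maximal. By Lemma~\ref{parity}, $C$ contains a word beginning with $10b$, $b01$ or $0b1$, and this contradicts (\ref{forms}).
\end{proof}

\section{Proofs}

\subsection{Proof of Theorem \ref{flat}}

Assume that $p=bbbbbb$ and that all words of $V(p)$ end with $bb$. We keep the name $V$ for the current code. Every word removed below will contain a letter independent of $b$, so no word of $U(p)$ is ever lost.

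We use induction on $|V(p)|$. If $p\in V$, there is nothing to prove. If $V(p)$ contains a twin pair, a flip towards $p$ and the induction hypothesis finish the proof. Otherwise apply Lemma~\ref{parity}. Since $h\le4$ on $V(p)$, the odd number in that lemma is three. So we may assume that
$$000r,\ 111r\in V(p),\qquad\text{where } r=tbb$$
and $t$ is equal to $b$ or independent of $b$. For every other word $xy\in V$ with $y$ meeting $r$, the word $x$ is dichotomous to $000$ and $111$, so Lemma~\ref{hex} applies to it.

We shall use Lemma~\ref{split} in the following form.
\begin{itemize}
\item[($\star$)] \emph{Let $e$ be an edge and $\tau$ a letter. Suppose that $e(b)\,\tau bb\in V(p)$, and that every word of $V$ meeting $e(b')\,\tau bb$ begins with $e(b')$. Then flips bring $e(b')\,\tau bb$ into the code without changing $V(p)$.}
\end{itemize}
Indeed, take $c=e(b')$ in Lemma~\ref{split}, with $\tau bb$ as the second half. A removed word either begins with $e(b')$, which contains $b'$, $0$ and $1$, or has a letter independent of $b$ at position $5$ or $6$. In both cases it lies outside $V(p)$ and outside $U(p)$.

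\medskip\noindent\textbf{The case $t\neq b$.}
Let
$$X=\{x\colon x\,tbb\in V(p)\}\quad\text{and}\quad Y=\{x\colon x\,t'bb\in V(p)\}.$$
These are disjoint twin pair free codes in $S^3$. By (B) they cover the same part of $\bx{bbb}$. The code $X$ consists of $000$, $111$ and edge words. We claim that one of these edge words has the form $e(b)$.

Suppose not. Then the letters $b,b'$ do not occur in $X$. Let $z\in Y$. The code $X$ covers $\bx z\cap\bx{bbb}$. Replacing $b'$ by $b$ in the coordinates of a point of $\bx z$ moves it into $\bx z\cap\bx{bbb}$, and does not affect membership in the boxes of $X$. So $X$ covers $z$. As $z\notin X$, Lemma~\ref{five}(a) shows that $X(z)$ is a copy of $B$. By Lemma~\ref{five}(b), any further word of $X$ would create a twin pair, so $X=X(z)$.

At each position, $b$ is the only letter that occurs exactly once in $B$. Hence $X$ determines $z$, and $Y=\{z\}$. But the five words of $X$ cover $5/8$ of $\bx{bbb}$, whereas a single word covers a power of $1/2$. This proves the claim.

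After a permutation of the first three positions, we have $b01\,r\in V(p)$. By Lemma~\ref{hex}, every word of $V$ meeting $b'01\,r$ begins with $b'01$. So ($\star$) brings $b'01\,r$ into the code. Now make the flips (\ref{three}) at the first three positions. In $V(p)$, the three words $000r$, $111r$, $b01r$ are replaced by the two words $00br$, $1b1r$. The cover is still flat at $5$ and $6$, and the induction hypothesis applies.

\medskip\noindent\textbf{The case $t=b$.}
Now $r=bbb$. Every word of $V(p)$ has the form $x\,\tau bb$, where $x$ is in $\{0,1\}^3$ or is an edge word. Since $V(p)$ is twin pair free, each $x$ occurs in at most one such word.

For $x\in S^3$, let $R(x)$ be the part of $\bx r$ covered by the words $y$ with $xy\in V$. For every edge word we have
\begin{equation}\label{same}
R(e(s))=R(e(s')).
\end{equation}
To see this, take $\eta\in R(e(s))$ and $\xi\in\bx{e(s')}$, and let $xy\in V$ be the word whose box contains $(\xi,\eta)$. Then $x$ meets $e(s')$ and is dichotomous to $000$, $111$ and $e(s)$. By Lemma~\ref{hex}, $x=e(s')$, so $\eta\in R(e(s'))$. The other inclusion follows by symmetry.

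Let $e(s)\,\tau bb\in V(p)$, where $e(s)$ is an edge word. Any word $e(s)y\in V$ with $y$ meeting $r$ belongs to $V(p)$. Thus both sides of (\ref{same}) equal $\bx{\tau bb}\cap\bx r$. If $s\neq b$, then $e(s')$ also meets $bbb$. In that case $V(p)$ contains exactly one word beginning with $e(s')$, and by (\ref{same}) it is $e(s')\,\tau bb$. This is a twin pair, so in fact $s=b$.

We claim that the words $y$ with $e(b')y\in V$ cover all of $\bx{\tau bb}$. For $\tau=b$ this is (\ref{same}). Let $\tau\ne b$, and consider those $y$ that meet $r$. Each satisfies $\bx y\cap\bx r\subset\bx{\tau bb}$, and therefore begins with $\tau$. Together they cover $\bx{\tau bb}\cap\bx r$, so their last two letters cover $bb$. The claim follows.

Consequently every word of $V$ meeting $e(b')\,\tau bb$ begins with $e(b')$. By ($\star$) we obtain the twin pair $e(b)\,\tau bb$, $e(b')\,\tau bb$, and we flip it to $e(0)\,\tau bb$, $e(1)\,\tau bb$. All other words of $V(p)$ are unchanged. In particular, $000r$ and $111r$ are still present, and each remaining edge word has the form $e(b)$ and begins just one word of $V(p)$. So the same argument applies to the remaining edge words, one after another.

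In the end all words of $V(p)$ lie in $\{0,1\}^3\times S\times\{bb\}$. For each $x\in\{0,1\}^3$, the words of $V(p)$ beginning with $x$ are either the single word $x\,bbb$ or a twin pair $x\,\tau bb$, $x\,\tau'bb$. Flipping these pairs towards $p$ produces the $3$-face $\{0,1\}^3\times\{bbb\}$. Recutting this face produces $p$.\hfill$\square$

\subsection{Proof of Theorem \ref{main}}

Let $V\subset S^6$ be a cube tiling code. Let $k\geq0$ be the largest integer such that some code strongly equivalent to $V$ contains a $k$-face. Since all $6$-faces are strongly equivalent, it is enough to show that $k=6$.

Suppose that $m=6-k\ge1$. Call $(W,Q,v)$ a \emph{marked code} if $W$ is strongly equivalent to $V$, the set $Q\subset W$ is a $k$-face whose words agree at the positions $1,\ldots,m$, and $v\in Q$. After a permutation of the positions, marked codes exist. Recutting $Q$ yields a marked code again, with any prescribed letters $v_{m+1},\ldots,v_6$. For $i\le m$, the cover $W(v^i)$ is disjoint from $Q$ by (\ref{neighbor}). The quantities $\mu_j(v^i)$ and $H(v^i)$ below refer to this cover.

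\medskip\noindent\textbf{Step 1.} \emph{For every marked code, every $i\le m$ and every $j\neq i$, we have $\mu_j(v^i)>0$. If $j\le m$, then also $\mu_j(v^i)<1$.}

Suppose that $\mu_j(v^i)=0$. Then $W(v^i)$ is flat at $i$ and $j$. Theorem~\ref{flat} brings $v^i$ into the code and keeps $Q$, because $Q\subset U(v)=U(v^i)$.

Now suppose that the current code contains $Q$ and a word $u^i$ with $u\in Q$. Let $l>m$. The word $(u^l)^i=(u^i)^l$ is obtained from the code word $u^l$ by complementing position $i$, and from the code word $u^i$ by complementing position $l$. By (\ref{neighbor}), its minimal cover is flat at $i$ and $l$. So Theorem~\ref{flat} adds this word too, keeping all words of $U(v)$ already present.

Continuing in this way we obtain $u^i$ for every $u\in Q$. These words and $Q$ form a $(k+1)$-face, contrary to the choice of $k$. This proves the first assertion. The second follows from $\mu_i(v^j)>0$ and Lemma~\ref{two}.

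\medskip\noindent\textbf{Step 2.} \emph{For every marked code and every $i\le m$, each $w\in W(v^i)$ differs from $v^i$ at two or more of the positions $1,\ldots,m$.}

Recut $Q$ so that $v$ agrees with $w$ at all positions beyond $m$. The word $w$ stays in the code and still meets $v^i$. If the assertion fails, then either $w=v^i$, or $w$ differs from $v^i$ at a single position $j\le m$. In the first case all $\mu_j(v^i)$ vanish. In the second, $\mu_j(v^i)=1$ by (A). Both contradict Step~1.

\medskip
By Step~2, (\ref{sum}) and Lemma~\ref{two}, every marked code satisfies
\begin{equation}\label{count}
2m\ \le\ \sum_{i=1}^m\sum_{j=1}^m\mu_j(v^i)\ \le\ \binom m2,
\end{equation}
where we have used $\mu_i(v^i)=0$. Hence $m=5$ or $m=6$.

Choose a marked code $(W,Q,v)$ and $i\le m$ for which $H(v^i)$ is as small as possible. Then $W(v^i)$ is twin pair free, since a flip towards $v^i$ would keep $Q$ and decrease $H(v^i)$.

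\medskip\noindent\textbf{Step 3.} \emph{For this choice, $H(v^i)\le5/2$ and $\mu_j(v^i)<1$ for every $j$.}

If $m=6$, the right inequality in (\ref{count}) gives $H(v^i)\le 15/6=5/2$, and the rest is Step~1.

Let $m=5$. Then (\ref{count}) is an equality. So, for every marked code, each word of $W(v^i)$ differs from $v^i$ at exactly two of the first five positions, and
\begin{equation}\label{last}
H(v^i)=2+\mu_6(v^i).
\end{equation}
By Step~1, some word of the chosen cover ends with a letter $s$ independent of $v_6$. By (B), some word ends with $s'$. If there were only one word of each kind, then by (B) they would be a twin pair. So two words of the cover have the same last letter.

Recut $Q$ so that $v_6$ becomes this letter. Each of the two words then covers a quarter of $\bx{v^i}$ and agrees with $v^i$ at position $6$. So $\mu_6(v^i)\le1/2$ and $H(v^i)\le5/2$ for the new marked code. By minimality, $H(v^i)\le5/2$ for the chosen one as well, and (\ref{last}) gives $\mu_6(v^i)\le1/2$ for it. The positions $j\le5$ are handled by Step~1.

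\medskip
Finally, delete position $i$, at which $W(v^i)$ is flat. We obtain a twin pair free minimal cover of a word in $S^5$. By Steps 1 and 3, it has $0<\mu_j<1$ at every position and $H\le5/2$. This contradicts Lemma~\ref{large}. Hence $k=6$.\hfill$\square$

\section{Consequences and open problems}

\subsection{Lower dimensions and twin pairs}

The earlier computer results of \cite{DIP,MOP,Kii} on strong equivalence were not used above, and they follow at once.

\begin{corollary}\label{low}
For $1\le d\le6$, any two cube tiling codes in $S^d$ are strongly equivalent.
\end{corollary}

\begin{proof}
We descend from dimension $d+1$ to dimension $d$. Fix $\eta\in ES$. The \emph{slice} of a cube tiling code in $S^{d+1}$ consists of its words whose last letter lies in $\eta$, with that letter deleted. It is a cube tiling code in $S^d$. A flip either leaves the slice unchanged or acts on it as a flip. So a sequence of flips from $V\times\{b,b'\}$ to $W\times\{b,b'\}$ induces one from $V$ to $W$.
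\end{proof}

\begin{corollary}[Perron \cite{P}]
For $1\le d\le6$, every cube tiling code in $S^d$ contains a twin pair.
\end{corollary}

\begin{proof}
A $d$-face contains twin pairs. Any other cube tiling code admits a flip by Corollary~\ref{low}.
\end{proof}

\subsection{Open problems}

The dimension matters in two places. In Theorem~\ref{flat}, the cover involves only four positions, and Lemma~\ref{split} needs two triples of positions. In the averaging, Lemma~\ref{two} gives only $H\le(d-1)/2$, which for $d=7$ is beyond the reach of Lemma~\ref{large}. So the argument leaves open the following question from \cite{DIP,Kgl}.

\begin{problem}
Are any two cube tiling codes in $S^7$ strongly equivalent?
\end{problem}

Theorem~\ref{flat} never removes a word of $U(p)$, but recutting a face in the proof of Theorem~\ref{main} may do so. Thus we do not settle the six-dimensional case of \cite[Problem 2]{Kgl}.

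\begin{problem}
Let $V\subset S^6$ be a cube tiling code and let $p\in V$. Is there always a sequence of flips from $V$ to $U(p)$ that removes no word of $V\cap U(p)$?
\end{problem}

\end{document}
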